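\documentclass[10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\title{A three-arc reduced body with area greater than $\pi\Delta^2/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2.5em}

\begin{abstract}
We give a short proof of Kominers's theorem that a reduced planar convex body of thickness $1$ can have area greater than $\pi/4$. Our example $R$ is bounded by three unit circular arcs and two segments, and
\[
 \area(R)=\arctan\frac43-\frac{7(\sqrt{1551}-24)}{800}=0.79269\ldots,
\]
compared with $0.786215\ldots$ for the original example. The area is found by dissection into sectors and triangles, and the inequality $\area(R)>\pi/4$ comes down to $50>49$.
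\end{abstract}

\section{Introduction}
Let $C\subset\mathbb R^2$ be a \emph{convex body}, that is, a compact convex set with interior points. Write $u_\theta=(\cos\theta,\sin\theta)$ and $v_\theta=(-\sin\theta,\cos\theta)$. The \emph{width function} and the \emph{thickness} of $C$ are
\[
 w_C(\theta)=\max_{x\in C}x\cdot u_\theta-\min_{x\in C}x\cdot u_\theta,
 \qquad \Delta(C)=\min_\theta w_C(\theta).
\]
Following Heil \cite{Heil1978}, we call $C$ \emph{reduced} if no other convex body inside $C$ has the same thickness.

Lassak \cite{Lassak2005} proved the inequality
\begin{equation}\label{eq:conj}
 \area(C)\le\frac\pi4\,\Delta(C)^2
\end{equation}
for reduced polygons and conjectured it for all reduced planar bodies; see also \cite[Problem~3]{LassakMartini2011}. Disks and quarter-disks give equality. Kominers \cite{Kominers2026} recently refuted the conjecture with a reduced body of thickness $1$ and area $0.786215\ldots$. His construction, the only earlier one known to us, obtains a support function by integrating a trigonometric radius of curvature subject to a closing condition. Convexity is deduced from the curvature measure, the area is an eleven-term trigonometric expression, and the two numerical inequalities needed are certified by interval arithmetic.

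Here we prove the theorem, with a larger area, by means of a different body that can be checked by hand.

\begin{theorem}\label{thm:main}
There is a reduced planar convex body $R$ with $\Delta(R)=1$ and
\[
 \area(R)>\frac\pi4+\frac1{750}>0.7863.
\]
\end{theorem}

We keep two ideas from \cite{Kominers2026}: blunting the apex of a quarter-disk, and proving reducedness through contact points. The simplification comes from using only unit arcs centered at opposite corners, as in a Reuleaux polygon. That device is classical. It underlies Blaschke's approximation of bodies of constant width, which Lassak \cite{Lassak2012} extended to reduced bodies. With it, the body is determined by five points and its area needs no integration. The proof occupies Sections~\ref{sec:construction}--\ref{sec:reduced} and uses none of the cited results.

\section{The construction}\label{sec:construction}
Define angles $0<\gamma<\delta<\pi/2$ by $u_\gamma=(\frac45,\frac35)$ and $\cos\delta=\frac7{40}$, and take the five points
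\[
 a_\pm=\left(\pm\frac58,\frac35\right),\qquad
 b_\pm=\left(\pm\frac7{40},0\right),\qquad
 c=(0,\sin\delta).
\]
Subtracting coordinates gives
\begin{equation}\label{eq:relations}
 a_+-b_-=u_\gamma,\qquad c-b_-=u_\delta,\qquad a_+-b_+=(\tan\gamma)\,v_{-\gamma}.
\end{equation}
By \eqref{eq:relations} and symmetry in the vertical axis, the following five pieces join to form a closed curve $\Gamma$ (Figure~\ref{fig:body}). The last column records the angle $\nu$ for which the unit tangent is $v_\nu$.
\[
\begin{array}{c|l|c}
 \text{endpoints}&\text{piece}&\nu\\ \hline
 a_+\to c   &\text{the arc } b_-+u_\nu &[\gamma,\ \delta]\\
 c\to a_-   &\text{the arc } b_++u_\nu &[\pi-\delta,\ \pi-\gamma]\\
 a_-\to b_- &\text{a segment}          &\pi+\gamma\\
 b_-\to b_+ &\text{the arc } c+u_\nu   &[\pi+\delta,\ 2\pi-\delta]\\
 b_+\to a_+ &\text{a segment}          &2\pi-\gamma
\end{array}
\]
Let $R=\conv\Gamma$. Since the segments join endpoints of arcs, $R$ is also the convex hull of the three arcs.

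\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
 \coordinate (ap) at (0.625,0.6);
 \coordinate (am) at (-0.625,0.6);
 \coordinate (bp) at (0.175,0);
 \coordinate (bm) at (-0.175,0);
 \coordinate (c) at (0,0.98457);
 \fill[black!10] (bp) -- (ap) arc (36.870:79.921:1) -- cycle;
 \draw[thick] (ap) arc (36.870:79.921:1) arc (100.079:143.130:1)
   -- (bm) arc (259.921:280.079:1) -- cycle;
 \draw[dashed] (ap) -- (bm) -- (c) -- (bp) -- (am);
 \draw[dotted] (bm) -- (bp);
 \foreach \p in {ap,am,bp,bm,c} \fill (\p) circle (0.008);
 \node[right] at (ap) {$a_+$};
 \node[left] at (am) {$a_-$};
 \node[below right] at (bp) {$b_+$};
 \node[below left] at (bm) {$b_-$};
 \node[above] at (c) {$c$};
 \node at (0.29,0.62) {$W$};
\end{tikzpicture}
\caption{Three unit arcs and two segments bound $R$. The four dashed chords have length $1$. The shaded piece $W$ is used in Section~\ref{sec:area}.}
\label{fig:body}
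\end{figure}

\section{Convexity and thickness}
\begin{lemma}\label{lem:width}
The boundary of $R$ is $\Gamma$, and $\Delta(R)=1$. For $\theta$ in each open interval below, the function $x\mapsto x\cdot u_\theta$ has exactly one maximizer and one minimizer on $R$, as listed.
\[
\begin{array}{c|c|c|c}
 \theta&\text{maximizer}&\text{minimizer}&w_R(\theta)\\ \hline
 (-\gamma,\ \gamma)        &a_+          &a_-        &\frac54\cos\theta\\
 (\gamma,\ \delta)         &b_-+u_\theta &b_-        &1\\
 (\delta,\ \pi-\delta)     &c            &c-u_\theta &1\\
 (\pi-\delta,\ \pi-\gamma) &b_++u_\theta &b_+        &1
\end{array}
\]
\end{lemma}

\begin{proof}
Let $x$ travel repeatedly around $\Gamma$ at unit speed. By the table in Section~\ref{sec:construction}, the angle $\nu$ is non-decreasing and gains $2\pi$ on each lap. For fixed $\theta$, the derivative of $x\cdot u_\theta$ is $v_\nu\cdot u_\theta=\sin(\theta-\nu)$. So on the lap in which $\nu$ passes from $\theta-\pi$ to $\theta+\pi$, the function $x\cdot u_\theta$ first rises and then falls, and it is largest exactly where $\nu$ equals or jumps over $\theta$. Hence each supporting line of $R$ meets $R$ in a single point of $\Gamma$ or in one of its two segments, and every point of $\Gamma$ lies on such a line. Thus $\partial R=\Gamma$.

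Reading off where $\nu$ passes $\theta$ and $\theta+\pi$ gives the listed maximizers and minimizers, and hence the widths. In the first row, $\frac54\cos\theta>\frac54\cos\gamma=1$. The closures of the four intervals cover a full period of the continuous, $\pi$-periodic function $w_R$, so $\Delta(R)=1$.
\end{proof}

\section{Area}\label{sec:area}
The chords $[c,b_-]$ and $[c,b_+]$ cut $R$ into a unit sector of angle $\pi-2\delta$ and two mirror-image pieces. Let $W$ be the piece containing $a_+$, and attach to it the triangle $b_-b_+c$. The chord $[b_-,a_+]$ cuts the resulting region into a unit sector of angle $\delta-\gamma$ and the triangle $b_-b_+a_+$. The two triangles share a base of length $d=\frac7{20}$ and have heights $\sin\delta$ and $\sin\gamma$, so
\[
 \area(W)+\frac d2\sin\delta=\frac{\delta-\gamma}2+\frac d2\sin\gamma.
\]
Consequently
\begin{equation}\label{eq:area}
 \area(R)=\frac{\pi-2\delta}2+2\area(W)=\frac\pi2-\gamma-d(\sin\delta-\sin\gamma).
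\end{equation}
As $\sin\delta=\sqrt{1551}/40$, this is the value given in the abstract. To bound it, we use only $\sin\delta<1$ and
\[
 \frac\pi4-\gamma>\sin\left(\frac\pi4-\gamma\right)=\frac{\cos\gamma-\sin\gamma}{\sqrt2}=\frac1{\sqrt{50}}.
\]
These give
\begin{equation}\label{eq:excess}
 \area(R)-\frac\pi4>\frac1{\sqrt{50}}-\frac7{20}\cdot\frac25=\frac{\sqrt{50}-\sqrt{49}}{50}>\frac1{750},
\end{equation}
where the last step holds because $\sqrt{50}+\sqrt{49}<15$. Since $\pi>3.14$, we also have $\frac\pi4+\frac1{750}>0.7863$.

\section{Reducedness}\label{sec:reduced}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:width} and \eqref{eq:excess}, it remains to show that $R$ is reduced. Let $K\subseteq R$ be a convex body of thickness $1$, and let $x$ be a point of one of the three arcs, other than an endpoint. By the last three rows of Lemma~\ref{lem:width}, $R$ lies in a strip of width $1$, one of whose boundary lines meets $R$ only at $x$. The compact set $K$ must touch that line, since otherwise it would fit in a narrower strip. Therefore $x\in K$. Being closed and convex, $K$ contains the three arcs and their convex hull, so $K=R$.
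\end{proof}

\section{Relation to the earlier example and the quarter-disk}
In \cite{Kominers2026}, opposite curved parts of the boundary have radii of curvature $\frac12\pm r$, where $r$ is smooth, stays in $(0,\frac12)$, and is smallest at the middle of its interval of definition. In that notation, $R$ corresponds to a step function $r$ with successive values $\frac12,-\frac12,\frac12$. Taking these extreme values removes the integrals and makes the excess over $\pi/4$ almost nine times as large.

The body $R$ can also be deformed into the quarter-disk through counterexamples. For $\arctan\frac34\le\gamma<\frac\pi4$, put
\[
 d=\frac{\cos2\gamma}{\cos\gamma},\qquad \delta=\arccos\frac d2,\qquad
 a_\pm=\left(\pm\frac1{2\cos\gamma},\sin\gamma\right),\qquad
 b_\pm=\left(\pm\frac d2,0\right),\qquad c=(0,\sin\delta).
\]
Then $\gamma<\delta<\pi/2$ and \eqref{eq:relations} still holds. The arguments above, with $\frac54$ replaced by $1/\cos\gamma$, produce a reduced body $R_\gamma$ of thickness $1$ whose area is given by \eqref{eq:area}. The smallest $\gamma$ gives $R$. The same two estimates yield
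\[
 \area(R_\gamma)-\frac\pi4>(\cos\gamma-\sin\gamma)\left(\frac1{\sqrt2}-g(\gamma)\right),
 \qquad g(\gamma)=(1+\tan\gamma)(1-\sin\gamma).
\]
Now $g'(\gamma)=(1+\sin\gamma)^{-1}-(\cos\gamma+\sin\gamma)<0$ and $g(\arctan\frac34)=\frac7{10}<\frac1{\sqrt2}$. So every $R_\gamma$ violates \eqref{eq:conj}.

As $\gamma\to\pi/4$, we have $d\to0$, and $R_\gamma$ converges in the Hausdorff metric to a unit quarter-disk. The quarter-disk is therefore not a local maximizer of area among reduced bodies of thickness $1$, which answers the quarter-disk case of a question in \cite[Section~7]{Kominers2026}. Moreover, by continuity, $\area(R_\gamma)$ takes every value in $(\pi/4,\area(R)]$, including the exact area of Kominers's body.

\section{Concluding remarks}
Formula \eqref{eq:area} raises the lower bound for the supremum of $\area(C)/\Delta(C)^2$ over reduced planar bodies from $0.786215\ldots$ to $0.79269\ldots$. We took $\gamma$ from the $3$--$4$--$5$ triangle to keep the arithmetic small, and we do not determine the supremum here.

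\end{document}
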